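# Position filtering and the rim of the aperture: the Fraunhofer diffraction operator of a conducting diaphragm for polarized photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabbro's quantum model of Fraunhofer diffraction treats the diaphragm as a position measurement. It conserves the photon helicity, and it leaves a longitudinal filter and a polarization angle to be fitted. We determine the diffraction operator, with no free parameter, for a thin perfectly conducting diaphragm whose aperture is any bounded Lipschitz set. One term is a position filter with obliquity factor $\cos(\theta/2)$ and parallel transport of the polarization. A second term is an integral over the rim and reverses the helicity. We prove from Maxwell's equations that the remainder is negligible at short wavelengths compared with either term, in mean square over directions and frequency. The probability of helicity reversal is asymptotically $\lambda P/(4\pi^2|A|)$, where $P$ is the perimeter and $|A|$ the area. At the diffraction angle $\theta$ it is $\sin^2(\theta/2)$ for every shape. This yields the exact minimum error of all helicity-conserving models. The polarization at large angles also determines a convex aperture up to translation.

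## I. INTRODUCTION

Several authors have described diffraction by an aperture as a measurement of position [1–3]. Fabbro's model [1] covers large angles and polarization. It gives the relative intensity as a product $\Gamma TL$ of an angular factor, the usual transverse term and a longitudinal term. It predicts that helicity is conserved and that the polarization ellipse turns through an angle $\alpha_3$. Neither $L$ nor $\alpha_3$ is determined. In wave optics, large angles are usually treated by attaching Sommerfeld's half-plane solution [4] to each point of the rim, as in the theories of Keller [5], Ufimtsev [6] and Michaeli [7]. Helicity conversion has been observed with nanoapertures and traced to the breaking of electromagnetic duality [8].

For an aperture of general shape, we know of no proof that any of these descriptions gives the large-angle electromagnetic field. The exact problem is well posed at each frequency [9,10], but those results give no control as the frequency grows. Frequency-explicit coercivity estimates exist for scalar screens [11]. They do not carry over, because the two evanescent polarizations contribute to the Maxwell form with opposite signs. Averaging over frequency, or discarding a small set of frequencies, has given bounds for general scalar obstacles [12,13], but not the diffracted amplitude.

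Here we obtain that amplitude for a conducting diaphragm and prove that it is correct to the order of the large-angle light. The rim need only be Lipschitz. It may have a dense set of corners, so that the ray construction of [5] is not defined. The edge coefficients are Sommerfeld's, and the formula is of the equivalent-edge-current type [6,7]. The new results are the proof of its validity for all such apertures and the laws that follow from it. The main idea is to use the optical theorem to make the squared error *linear* in the unknown field. After a frequency average, this linear quantity can be evaluated at complex frequencies, where the problem is coercive and local.

The operator is derived in Sec. II. Its consequences for intensity and polarization are given in Sec. III, and Sec. IV concludes.

## II. DIFFRACTION OF A PHOTON BY AN APERTURE IN A CONDUCTING PLANE

### A. Quantities measured beyond the diaphragm

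*a. Setup and assumptions.* As in [1], an opaque diaphragm of zero thickness lies in the plane $z=0$ and is lit at normal incidence. We take it to be perfectly conducting. The aperture $A\subset\mathbb R^2$ is bounded and open, and near each rim point it is the region under a Lipschitz graph. It may have several parts and holes. The rim consists of $N$ closed curves of total length $P$. Its arc element is $d\ell$, and its outward unit normal is $\nu=(\cos\psi,\sin\psi)$.

The speed of light is 1 and the time factor is $e^{-i\omega t}$. The incident field is $\mathbf e\,e^{ikz}$, where $\mathbf e\in\mathbb C^2$ is a unit vector. For functions of the transverse position $x$ we write
$$\hat g(\xi)=\int g\,e^{-i\xi\cdot x}dx,\qquad \langle f,g\rangle=\int f\cdot\bar g\,dx .$$

*b. Momentum and polarization of the detected photons.* A detector in the direction $n=(u\sin\theta,\cos\theta)$, with $u=(\cos\phi,\sin\phi)$, selects the transverse wave vector $\xi=ku\sin\theta$. Put $u'=(-\sin\phi,\cos\phi)$. We refer polarizations to the parallel-transported frame, obtained from the laboratory frame by the Euler rotation $\mathcal R(\phi,\theta,-\phi)$. In this frame the helicity states are $\mathbf e_\pm=(1,\pm i)/\sqrt2$.

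The far field is $a_k(n)e^{ikr}/r$, with $a_k(n)\in\mathbb C^2$. Since the diaphragm is linear and passive, $a_k$ is also the unnormalized state of a transmitted photon. The map $\mathbf e\mapsto a_k$ is therefore the diffraction operator in the sense of [1]. We write $\|\cdot\|$ for the $L^2$ norm on the hemisphere $z>0$, with solid angle $dn$.

A source is described by a spectral profile $w\in C_c^\infty(0,\infty)$, with $w\ge0$ and $w\ne0$. Its relative width is fixed but may be as small as we like. We set
$$[F]_K=\int w(k/K)\,F_k\,dk,\qquad \Lambda=\int w(k)\,\frac{dk}{k}. \tag{1}$$

### B. Diffraction operator

*a. Exact equations.* Let $f$ be the tangential electric field on $z=0$. In $z>0$ the field is a superposition of outgoing waves with wave vectors $(\xi,Z)$, where $Z^2=\omega^2-|\xi|^2$ and $Z\ge0$ or $\operatorname{Im}Z>0$. Maxwell's equations give $\mathbf H\times\hat z=Yf$ on $z=0$, where $Y$ is the Fourier multiplier
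$$Y(\xi)=\frac{Z^2+\xi\xi^{T}}{\omega Z}. \tag{2}$$
By the mirror symmetry of the scattered field, the tangential magnetic field in the aperture equals the incident one. Hence
$$\operatorname{supp}f\subset\bar A,\qquad Yf=\mathbf e\ \text{ in }A. \tag{3}$$

We use the following result [9,10]. Let $X_A$ be the space of fields supported in $\bar A$ with $f$ and $\operatorname{curl}f$ in $H^{-1/2}(\mathbb R^2)$. For every $\omega=k>0$, the form $\langle Yf,g\rangle$ defines an isomorphism of $X_A$ onto its dual. The operator is built from the kernel $e^{i\omega|x|}/|x|$ and is analytic in $\omega\neq0$. So the solution $f_\omega$ of (3) is analytic near the positive real axis.

Smythe's far-field formula [14] reads
$$a_k=\frac{k}{2\pi i}\,B\hat f_k(\xi),\qquad B=uu^T+\cos\theta\;u'u'^T. \tag{4}$$
For $|\xi|<k$ we have $Y=B^2/\cos\theta$ and $d\xi=k^2\cos\theta\,dn$. For $|\xi|>k$, $Y$ is anti-Hermitian. Thus $\|a_k\|^2=\operatorname{Re}\langle Yf_k,f_k\rangle$, and (3) gives the optical theorem
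$$\|a_k\|^2=\operatorname{Re}\langle f_k,\mathbf e\rangle. \tag{5}$$

*b. Form of the operator at short wavelengths.* Let $Q_\nu=2\nu\nu^T-1$, and define
$$a^{\rm c}_k=\frac{k}{2\pi i}\cos\frac\theta2\;\hat 1_A(\xi)\,\mathbf e, \tag{6}$$
$$a^{\rm r}_k=\frac{1}{4\pi\cos(\theta/2)}\int_{\partial A}Q_\nu\mathbf e\;e^{-i\xi\cdot x}\,d\ell. \tag{7}$$
The first term conserves helicity. The second reverses it, because $Q_\nu\mathbf e_\pm=e^{\pm2i\psi}\mathbf e_\mp$. Put $a^0=a^{\rm c}+a^{\rm r}$.

**Theorem.** *For every Lipschitz aperture and every incident polarization,*
$$\lim_{K\to\infty}\int_K^{2K}\|a_k-a^{\rm c}_k-a^{\rm r}_k\|^2\,dk=0. \tag{8}$$
*Moreover, there is an absolute constant $C$ such that, for every such aperture and every $K>0$,*
$$\int_K^{2K}\|a_k-a^{\rm c}_k\|^2\,dk\le C\,(P+N/K). \tag{9}$$

For comparison, we shall see that $\int_K^{2K}\|a_k^{\rm r}\|^2dk\to P\ln2/(2\pi)$. Equation (8) is equivalent to $[\|a-a^0\|^2]_K\to0$ for every profile $w$. By Chebyshev's inequality, it also gives a monochromatic statement: $\|a_k-a_k^0\|^2=o(1/k)$ along a set of wave numbers of density one.

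Sections II C and II D prove the theorem.

### C. Field in the aperture

*a. Localization at complex frequencies.* Let $\omega=k+i\eta$, with $0<\eta\le1$ and $k$ in a fixed compact interval $I\subset(0,\infty)$. Let $D$ be a Lipschitz aperture or a half-plane. The constants in this paragraph depend only on $I$.

Let $V_D$ be the space of fields in $H(\operatorname{curl};z>0)$ whose tangential trace is supported in $\bar D$. Set
$$\|v\|_\omega^2=\int_{z>0}\left(|v|^2+|\omega|^{-2}|\operatorname{curl}v|^2\right),$$
$$b(E,v)=\int_{z>0}\left(\frac i\omega\operatorname{curl}E\cdot\operatorname{curl}\bar v-i\omega\,E\cdot\bar v\right).$$
Then $\operatorname{Re}b(v,v)=\eta\|v\|_\omega^2$. With $E^{\rm i}=\mathbf e\,e^{i\omega z}$, Green's formula turns (3) into
$$b(E,v)=b(E^{\rm i},v) \tag{10}$$
for all $v\in V_D$ that vanish for large $|x|$.

Following Combes and Thomas [15], introduce the weight $p=\exp(-\eta|x-y|/4)$, centered at any point $y$. Since $|\nabla p|\le\eta p/4$,
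$$|b(p^{-1}v_1,pv_2)-b(v_1,v_2)|\le\left(\frac\eta4+\frac{\eta^2}{16|\omega|}\right)\|v_1\|_\omega\|v_2\|_\omega\le\frac\eta2\|v_1\|_\omega\|v_2\|_\omega .$$
The conjugated form is thus coercive. Let $G$ be any field with $\|pG\|_\omega<\infty$. By the Lax–Milgram theorem, the equation $b(E,v)=b(G,v)$ has a unique solution with $pE\in V_D$, and
$$\|pE\|_\omega\le C\eta^{-1}\|pG\|_\omega. \tag{11}$$
We take $G=E^{\rm i}$, for which $\|pG\|_\omega\le C\eta^{-3/2}$, and call $f_\omega$ the trace of the solution. For bounded $D$ it is analytic in $\omega$. By uniqueness, it continues the solution of (3).

Let $\zeta(x)$ be a test field supported in the unit disc about $y$, and let $\delta(y)=\operatorname{dist}(y,\partial D)$. We claim that
$$|\langle f_\omega-1_D\mathbf e,\zeta\rangle|\le C\eta^{-3}e^{-\eta\delta(y)/8}\|\zeta\|_{C^1}. \tag{12}$$
Green's formula, applied to $\hat z\times\zeta$ times a cutoff in $z$, bounds the trace of any field $E$ on $\zeta$ by $C\|pE\|_\omega\|\zeta\|_{C^1}$. There are three cases.

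- If $\delta<2$, then (12) follows from (11).
- If $\delta\ge2$ and $y\notin D$, the left side vanishes.
- If $\delta\ge2$ and $y\in D$, put $\chi=\min(1,\operatorname{dist}(x,\mathbb R^2\setminus D))$. Then $p(E-\chi E^{\rm i})\in V_D$, and $E-\chi E^{\rm i}$ solves the problem with $G=(1-\chi)E^{\rm i}$. This $G$ vanishes for $|x-y|<\delta-1$, so $\|pG\|_\omega\le C\eta^{-3/2}e^{-\eta\delta/8}$. Now apply (11).

*b. The straight edge.* Let $\Pi_\nu$ be the half-plane $s=-x\cdot\nu>0$, let $\tau$ be its unit tangent, and let $q$ be the variable conjugate to $s$. Sommerfeld's solution [4] is
$$\hat f_\omega(q)=\frac{U_+\,\nu\nu^T+U_-\,\tau\tau^T}{i(q-i0)}\,\mathbf e,\qquad U_\pm=(1-q/\omega)^{\pm1/2}. \tag{13}$$
To check it, note that $U_\pm$ is analytic for $\operatorname{Im}q\le0$, so $f$ is supported in $s\geq0$. On the two components, $Y$ equals $Y_\pm=(1-q^2/\omega^2)^{\mp1/2}$. The product $Y_\pm U_\pm=(1+q/\omega)^{\mp1/2}$ is analytic for $\operatorname{Im}q\ge0$ and equals 1 at $q=0$. Hence $Yf=\mathbf e$ for $s>0$.

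The field is generated by its components $\mathbf E\cdot\tau$ and $\mathbf H\cdot\tau$. Their boundary transforms decay as $|q|^{-3/2}$, so each boundary value is a smooth step plus a function in $H^{1/2}(\mathbb R)$. The field therefore has finite weighted norm, and it is the solution of (10).

For any $D$, let $J$ be the distribution on $|\xi|<k$ given by
$$J=\cos\frac\theta2\;\hat1_D\,\mathbf e+\frac{i}{2k\cos(\theta/2)}\,\widehat{Q_\nu\mathbf e\,d\ell}. \tag{14}$$
For a bounded aperture, $a^0=kJ/(2\pi i)$. For the half-plane at real frequency, $|q|=k\sin\theta$ and
$$(1\mp q/k)^{1/2}=\cos\frac\theta2\mp\frac{q}{2k\cos(\theta/2)} .$$
Substitution in (13) shows that $J=B\hat f_k$ exactly for the half-plane.

*c. Magnification of the rim.* Almost every rim point $x_0$ is a Lebesgue point of the derivative of the local graph. At such a point, the sets $A_K=K(A-x_0)$ converge locally to $\Pi_\nu$ as $K\to\infty$, where $\nu=\nu(x_0)$. Their rims converge locally uniformly. For continuous $g$, the rim measures $g(\nu)d\ell$ converge weakly to the corresponding measure on the line. The length of rim in any unit disc is bounded uniformly for $K\ge1$. It follows that the convolutions of a Schwartz function with $1_{A_K}$, or with these measures, are uniformly bounded and converge locally uniformly. The same holds for all their derivatives.

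For each fixed $\omega$ with $\eta>0$, we also have
$$f_\omega[A_K]\to f_\omega[\Pi_\nu]\quad\text{as distributions}. \tag{15}$$
Indeed, the fields are bounded in the weighted space by (11), and any weak limit has its trace supported in $\bar\Pi_\nu$. Take $v\in V_{\Pi_\nu}$ vanishing for large $|x|$, and translate it by $-\epsilon\nu$. The translate belongs to $V_{A_K}$ for large $K$, so the weak limit satisfies (10) against it. Letting $\epsilon\to0$ gives (10) for $v$. Uniqueness then identifies the limit.

*d. Return to real frequencies.* Let $G(k,x)$ be smooth, with compact support in the interior of $I$ times the unit disc about $y$. Put $g_\omega=f_\omega-1_D\mathbf e$ and $(g,G)=\int g\cdot G\,dx$. Then
$$
\begin{aligned}
\int(g_k,G)\,dk={}&\sum_{j=0}^{6}\frac{i^j}{j!}\int(g_{k+i},\partial_k^jG)\,dk\\
&+\frac{i}{6!}\int_0^1(i\eta)^6\int(g_{k+i\eta},\partial_k^7G)\,dk\,d\eta .
\end{aligned}\tag{16}
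$$
This is the usual formula for boundary values of analytic functions [16]. To obtain it, differentiate $\sum_{j\le6}\frac{(i\eta)^j}{j!}\int(g_{k+i\eta},\partial_k^jG)\,dk$ in $\eta$ and integrate by parts in $k$. The sum telescopes.

Inserting (12) and using $\int_0^1\eta^3e^{-\eta\delta/8}d\eta\le C(1+\delta)^{-4}$, we get
$$\left|\int(g_k,G)\,dk\right|\le C\,(1+\delta(y))^{-4}\,\|G\|_{C^8}. \tag{17}$$
By (12), (15) and dominated convergence, the integral (16) for $A_K$ tends to the integral for $\Pi_\nu$. By (17), this remains true if $G$ depends on $K$ and converges in $C^8$.

### D. Field at infinity

The exact and approximate amplitudes both obey the scaling law $a_k[KA]=Ka_{Kk}[A]$. A band integral (1) of a squared norm therefore equals $K^{-1}\int w(k)(\cdots)\,dk$, evaluated for the aperture $KA$. We choose $I$ with $\operatorname{supp}w$ in its interior.

*a. Averages of rim integrals.* Put $R_g(\xi)=\int_{\partial A}g(\nu)e^{-i\xi\cdot x}d\ell$. For continuous $g_1,g_2$, and for $\chi$ continuous on the closed hemisphere,
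$$\lim_{K\to\infty}\left[\int\chi\,R_{g_1}\bar R_{g_2}\,dn\right]_K=2\pi\Lambda\int_{\partial A}g_1\bar g_2\sum_\pm\int_0^{\pi/2}\chi(\theta,\pm\nu)\,d\theta\,d\ell. \tag{18}$$
This is an estimate of Agmon–Hörmander type [17]. To prove it, rescale and change variables. The quantity under the limit becomes $K^{-1}\int W R_{g_1}\bar R_{g_2}\,d\xi$ for the aperture $KA$, where
$$W(ru)=\frac1r\int_0^{\pi/2}w\!\left(\frac r{\sin\theta}\right)\chi(\theta,u)\,d\theta .$$
The function $W$ is continuous and compactly supported. Its limit at the origin is $\chi(\hat z)\int w\,k^{-2}dk$.

Suppose first that $W$ is smooth, with inverse transform $\check W$. The expression then equals
$$4\pi^2\int_{\partial A}\bar g_2(\nu(x_0))\,(\check W*g_1d\ell)(Kx_0)\,d\ell(x_0),$$
where the convolution uses the rim of $KA$. By Sec. II C c, this convolution is bounded and tends almost everywhere to $g_1(\nu)(2\pi)^{-1}\int_{\mathbb R}W(t\nu)\,dt$. A smooth majorant now shows that $K^{-1}\int|R_g|^2d\xi$ is bounded on compact sets. So the limit extends to continuous $W$ by uniform approximation. Finally, $\int_0^\infty W(ru)\,dr=\Lambda\int\chi(\theta,u)\,d\theta$, which proves (18).

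For $\theta>0$, the divergence theorem gives
$$a^0_k=\frac1{4\pi}\int_{\partial A}\left(\frac{u\cdot\nu}{\sin(\theta/2)}+\frac{Q_\nu}{\cos(\theta/2)}\right)\mathbf e\;e^{-i\xi\cdot x}\,d\ell. \tag{19}$$
Call $M_\pm$ the matrix in parentheses at $u=\pm\nu$. Since $Q_\nu^2=1$, we have $M_+^2+M_-^2=8/\sin^2\theta$.

Fix a smooth cutoff $m(\theta)$ with values in $[0,1]$, equal to 1 near $0$ and to 0 near $\pi/2$. Equations (18) and (19) give
$$\lim_{K\to\infty}[\|(1-m)a^0\|^2]_K=\varepsilon_m,\qquad \varepsilon_m=\frac{\Lambda P}{\pi}\int_0^{\pi/2}\frac{(1-m)^2}{\sin^2\theta}\,d\theta. \tag{20}$$
We now show that $[\|a-ma^0\|^2]_K$ has the same limit.

*b. The error as the integral of a local density.* Define $\Phi_k$ and $\Psi_k$ by
$$\hat\Phi=\frac{mJ}{\sqrt{\cos\theta}},\qquad\hat\Psi=\frac{mBJ}{\cos\theta},$$
both extended by zero to $|\xi|\ge k$. Expanding the square, and using (4), (5) and Parseval's identity, we obtain
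$$\|a_k-ma_k^0\|^2=\operatorname{Re}\langle f_k,\mathbf e-2\Psi_k\rangle+\langle\Phi_k,\Phi_k\rangle. \tag{21}$$
The unknown field enters only linearly.

The functions $\cos(\theta/2)$ and $B=\cos\theta+\xi\xi^T/[k^2(1+\cos\theta)]$ are smooth in $(k,\xi)$ for $|\xi|<k$. Each of $\Phi$ and $\Psi$ is thus a sum of two convolutions with Schwartz kernels that depend smoothly on $k$. One convolution is with $1_D\mathbf e$, and its kernel has integral 1. The other is with $Q_\nu\mathbf e\,d\ell$.

For $D=KA$ with $K\ge1$, or $D=\Pi_\nu$, the functions $\Phi$ and $\Psi$ and their derivatives are therefore uniformly bounded. Both differ from $1_D\mathbf e$ by $O((1+\delta)^{-4})$.

Let $\rho\ge0$ be smooth and supported in the unit disc, with integral 1. Put $\rho_y=\rho(\cdot-y)$ and
$$d_D(y)=\int w(k)\left\{\operatorname{Re}\langle f_k,\rho_y(\mathbf e-2\Psi_k)\rangle+\langle\Phi_k,\rho_y\Phi_k\rangle\right\}dk .$$
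By (21),
$$[\|a-ma^0\|^2]_K=K^{-1}\int d_{KA}(y)\,dy .$$

Write $f_k=1_D\mathbf e+g_k$. The contribution of $g_k$ is bounded by (17). The rest of the density vanishes when $\Phi$ and $\Psi$ are replaced by $1_D\mathbf e$. Hence, uniformly in $K$,
$$|d_D(y)|\le C(1+\delta(y))^{-4}. \tag{22}$$
Sections II C c and II C d also give, for almost every $x_0$ and every $y$,
$$d_{KA}(Kx_0+y)\to d_{\Pi_{\nu(x_0)}}(y). \tag{23}$$

*c. Summation along the rim.* Take a partition of unity near $\partial A$, subordinate to charts in which the rim is a graph $x_2=\gamma(x_1)$. Dilate it by $K$. The uncovered region has $\delta\ge cK$, and by (22) it contributes $O(K^{-2})$ to $\int d_{KA}\,dy$.

In each chart, write $y=K(x_1,\gamma(x_1))+(0,t)$. Then $dy=K\,dx_1dt$ and $\delta(y)\ge c|t|$, so (22) and (23) allow dominated convergence. The limit density depends only on $y\cdot\nu$, and $d\ell=dx_1/|\nu_2|$. Therefore
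$$\lim_{K\to\infty}[\|a-ma^0\|^2]_K=\int_{\partial A}d\ell\int_{\mathbb R}d_{\Pi_\nu}(-s\nu)\,ds. \tag{24}$$

*d. Value for a straight edge.* The components along $\nu$ and $\tau$ decouple, with weights $|\mathbf e\cdot\nu|^2$ and $|\mathbf e\cdot\tau|^2$. Consider either one with unit amplitude, and drop the subscript $\pm$. Let $h$ be the Heaviside function. By (13) and the identity $J=B\hat f$,
$$f=h+g,\qquad\Psi=\alpha*h,\qquad\Phi=\beta*h,$$
$$\hat g=\frac{U-1}{iq},\qquad\hat\alpha=mYU,\qquad\hat\beta=mY^{1/2}U .$$
The functions $\hat\alpha$ and $\hat\beta$ are real, belong to $C_c^\infty(-k,k)$ and equal 1 at $q=0$. In particular, $\operatorname{Re}\alpha$ and $\operatorname{Re}\beta$ are even.

The density to be integrated over $s$ is
$$\operatorname{Re}[g(1-2\bar\Psi)]+2h(1-\operatorname{Re}\Psi)+(|\Phi|^2-h).$$
We treat the three terms in turn. All integrals over $q$ are principal values.

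The transform of $1-2\Psi$ is $-2\hat\alpha\,\mathrm{p.v.}(1/iq)$. Its support lies where $\hat g$ is smooth, so the first term gives
$$-\frac1{\pi}\int\frac{(U-1)\hat\alpha}{q^2}\,dq .$$
To justify this use of Parseval's identity, insert in the inner integral of (24) a factor $\kappa(\epsilon s)$, where $\kappa(0)=1$ and $\hat\kappa\in C_c^\infty$. The transforms of the resulting test functions stay in a compact subset of $(-k,k)$ and converge as distributions when $\epsilon\to0$. By (22), the factor has no effect in the limit.

For the other two terms we use $|s|=\pi^{-1}\int(1-\cos qs)\,q^{-2}dq$. The second term gives
$$\int|s|\operatorname{Re}\alpha(s)\,ds=\frac1\pi\int\frac{1-\hat\alpha}{q^2}\,dq .$$
The third gives $-\iint\beta(s)\bar\beta(s')\max(s,s')\,ds\,ds'$. Since $\operatorname{Re}\int s\beta\,ds=0$, this equals
$$-\frac12\iint\beta(s)\bar\beta(s')|s-s'|\,ds\,ds'=-\frac1{2\pi}\int\frac{1-\hat\beta^2}{q^2}\,dq .$$
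The sum of the three terms is
$$\frac1{2\pi}\int\frac{1-(2m-m^2)YU^2}{q^2}\,dq .$$

For $|q|<k$ we have $YU^2=[(k-q)/(k+q)]^{\pm1/2}$, whose even part is $1/\cos\theta$ for both signs. The sum thus equals
$$\frac1{\pi k}\left\{1+\int_0^{\pi/2}\frac{\cos\theta-1+(1-m)^2}{\sin^2\theta}\,d\theta\right\}=\frac1{\pi k}\int_0^{\pi/2}\frac{(1-m)^2}{\sin^2\theta}\,d\theta, \tag{25}$$
because $\int_0^{\pi/2}d\theta/(1+\cos\theta)=1$. Integration against $w$ and along the rim shows that (24) equals $\varepsilon_m$.

*e. End of the proof.* Equations (20), (24), (25) and the triangle inequality give
$$\limsup_{K\to\infty}[\|a-a^0\|^2]_K\le4\varepsilon_m .$$
Letting $m$ increase to 1 makes $\varepsilon_m$ tend to zero. This proves (8).

For (9), fix $m$, and fix $w$ with $w\ge1$ on $[1,2]$. Repeat paragraph *b* with the rim term deleted from $J$. Only convolutions with $1_D$ remain, so (22) holds for all $K>0$ with an absolute constant. The rim of $KA$ is covered by at most $KP+N$ unit discs. Hence $\int|d_{KA}|\,dy\le C(KP+N)$.

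It remains to bound $\int w\|(1-m)a^{\rm c}\|^2dk$ for the aperture $KA$. By the change of variables in paragraph *a*, this is at most $C\int|\hat1_{KA}|^2d\xi$ over a fixed annulus. For any vector $t$,
$$\frac1{4\pi^2}\int|e^{i\xi\cdot t}-1|^2\,|\hat1_{KA}|^2\,d\xi=\int|1_{KA}(x+t)-1_{KA}(x)|^2dx\le KP|t| .$$
Taking two short orthogonal vectors $t$ bounds the annular integral by $CKP$. Division by $K$ gives (9). ∎

## III. PREDICTIONS FOR INTENSITY AND POLARIZATION

### A. Intensity (polarization not measured)

*a. Angular distribution.* Let the incident photon have helicity $\pm1$, and let $T=|\hat1_A|^2/|A|^2$ be the transverse term of [1]. The two terms of $a^0$ have orthogonal polarizations, so
$$\frac{d\sigma}{dn}\simeq\left(\frac{k|A|}{2\pi}\right)^2\left\{T\cos^2\frac\theta2+\frac{\left|\int_{\partial A}e^{\pm2i\psi-i\xi\cdot x}d\ell\right|^2}{4k^2|A|^2\cos^2(\theta/2)}\right\}. \tag{26}$$
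By (8) and the Cauchy–Schwarz inequality, the absolute error, integrated over $\theta>\theta_0>0$, has a band integral that tends to zero. The two terms have nonzero limits. By (18) and (19), the conserved and reversed cross sections satisfy
$$\left[\frac{d\sigma_{\rm c}}{d\theta}\right]_K\to\frac{\Lambda P}{4\pi\sin^2(\theta/2)},\qquad\left[\frac{d\sigma_{\rm r}}{d\theta}\right]_K\to\frac{\Lambda P}{4\pi\cos^2(\theta/2)}. \tag{27}$$
These are weak limits, the first one away from $\theta=0$. Integrating the second gives
$$[\sigma_{\rm r}]_K\to\frac{\Lambda P}{2\pi}. \tag{28}$$

*b. The longitudinal term and the rotation angle.* The factor $\Gamma$ of [1] is the Jacobian $dn/d\theta_xd\theta_y$. Per unit solid angle, that model therefore predicts $TL$. Comparison with (6) shows that the helicity-conserving light has this form, with
$$L=\cos^2(\theta/2),\qquad\alpha_3=-\phi. \tag{29}$$
The second relation says that the polarization is parallel transported.

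No Gaussian or compactly supported longitudinal filter produces this $L$. For such a filter, $L$ is a smooth even function of $k(\cos\theta-1)$, so $L=1-O(\theta^4)$. Equation (29) gives $L=1-\theta^2/4+\cdots$.

*c. The best helicity-conserving model.* Let $\tilde a$ be the amplitude of any model that conserves helicity. This includes every choice of filter, normalization and angle in [1]. The reversed component of $a$ is orthogonal to $\tilde a$, so (28) gives
$$\liminf_{K\to\infty}[\|a-\tilde a\|^2]_K\ge\frac{\Lambda P}{2\pi}. \tag{30}$$
By (8), the choice $\tilde a=a^{\rm c}$ attains this bound.

More precisely, let $\tilde a=(k/2\pi i)\,\Omega(n)\hat1_A\mathbf e$, with $\Omega$ continuous, possibly complex, and $\Omega=1+o(\theta)$ near the axis. Equations (8) and (18) give
$$[\|a-\tilde a\|^2]_K\to\frac{\Lambda}{2\pi}\int_{\partial A}d\ell\left\{1+\sum_\pm\int_0^{\pi/2}\frac{|\Omega(\theta,\pm\nu)-\cos(\theta/2)|^2}{\sin^2\theta}\,d\theta\right\}. \tag{31}$$
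Thus $\cos(\theta/2)$ is the only such factor that is optimal for every aperture. For the usual factors, combined with parallel transport, the integrals are elementary:

| Model | $\Omega$ | Squared error divided by its minimum |
|---|---|---|
| Eq. (6) | $\cos(\theta/2)$ | $1$ |
| Fresnel–Kirchhoff | $(1+\cos\theta)/2$ | $2\sqrt2-1-\pi/4\approx1.043$ |
| Ref. [1] with $L=1$; Rayleigh–Sommerfeld 2 | $1$ | $2\sqrt2-2\ln(1+\sqrt2)\approx1.066$ |
| Rayleigh–Sommerfeld 1 | $\cos\theta$ | $2\sqrt2+2\ln(1+\sqrt2)-\pi\approx1.450$ |

These ratios do not depend on the shape. Keeping the rim term (7) reduces the ratio to zero.

*d. Examples.* For a disc of radius $r_0$, with $X=kr_0\sin\theta$ and incident state $\mathbf e_\pm$,
$$a^0=-\frac{ir_0J_1(X)}{2\sin(\theta/2)}\,\mathbf e_\pm-\frac{r_0J_2(X)}{2\cos(\theta/2)}\,e^{\pm2i\phi}\,\mathbf e_\mp .$$
Here $J_1$ and $J_2$ are Bessel functions. This has the form of the classical edge-wave approximation for the disc [6].

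For a long slit of width $2r_0$, in the plane normal to its long edges, the braces in (26) reduce to
$$T\cos\theta+\frac1{4k^2r_0^2\cos^2(\theta/2)} .$$
This is the two-edge formula of Landau and Lifshitz [18]. Its first term was invoked in [1] in support of a factor $\cos\theta$. The second term fills the dark fringes, and (26) shows that the light there has reversed helicity.

### B. Polarization probabilities

*a. Reversal of the helicity.* The total transmitted flux satisfies $[\|a\|^2]_K\sim K|A|\int w\,dk$. Indeed, the contribution of a fixed cone $\theta<\theta_0$ to $\|a^{\rm c}_k\|^2$ tends to $|A|$ by Plancherel's theorem. The rest of $a^{\rm c}$, and the difference $a-a^{\rm c}$, have squared norms with bounded band integrals.

By (28), a transmitted photon therefore has reversed helicity with probability
$$p_{\rm r}=\frac{\bar\lambda P}{4\pi^2|A|}\,(1+o(1)), \tag{32}$$
where $\bar\lambda$ is the mean wavelength of the source. For a disc the leading term is $\bar\lambda/(2\pi^2r_0)$. For a long slit with the parameters of [1], a width of $10\ \mu$m and $\lambda=632.8$ nm, it is $3.2\times10^{-3}$.

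Although (32) is small, the effect is of order one at large angles. After summation over the azimuth and the band, (27) gives the conditional probability
$$p_{\rm r}(\theta)=\sin^2(\theta/2) \tag{33}$$
for every aperture. It equals $1/4$ at $60^\circ$. The model of [1] predicts zero, with a reservation only for subwavelength apertures.

*b. Arbitrary initial polarization.* Let $\mu(d\phi)$ be the length of rim whose outward normal has its azimuth in $d\phi$, and let $\mu'$ be the same measure turned through $\pi$. In the basis $(u,u')$,
$$M_\pm=\pm\frac{2}{\sin\theta}\operatorname{diag}\left(\sqrt{1\pm\sin\theta},\ \sqrt{1\mp\sin\theta}\right).$$
Let $(S_0,S_1,S_2,S_3)$ be the incident Stokes parameters in this basis. The incident state may be mixed, since the outgoing parameters are linear in its density matrix. By (8), (18) and (19), the band-integrated outgoing Stokes vector converges weakly, away from $\theta=0$, to the measure
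$$
\begin{aligned}
\frac{\Lambda\,d\theta}{2\pi\sin^2\theta}\Big\{&(\mu+\mu')(d\phi)\,\big(S_0,\ S_1,\ S_2\cos\theta,\ S_3\cos\theta\big)\\
&+(\mu-\mu')(d\phi)\,\sin\theta\,\big(S_1,\ S_0,\ 0,\ 0\big)\Big\}.
\end{aligned}\tag{34}
$$

For unpolarized or circularly polarized light, the intensity in (34) is the one that (18) gives for $T$ alone. Once the fringes are averaged, the undamped version $L=1$ of [1] is therefore correct, and no longitudinal damping occurs. The reversed light exactly restores the flux removed by $\cos^2(\theta/2)$.

*c. Information on the shape.* For unpolarized incident light, the outgoing intensity in (34) gives $\mu+\mu'$, and the linear polarization gives $\mu-\mu'$. Together they determine $\mu$. By Minkowski's uniqueness theorem [19], $\mu$ determines a convex aperture up to translation. No phase measurement and no resolution of the fringes is needed.

The intensity in [1] cannot do this, because $T$ is the same for $A$ and $-A$. For a triangle, each side produces two opposite streaks, both with degree of linear polarization $\sin\theta$. The streak along the outward normal is polarized across that side, and the opposite streak is polarized along it.

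## IV. CONCLUSION

For a conducting diaphragm with any Lipschitz aperture, the short-wavelength diffraction operator is the sum of a position filter and a rim term. The filter fixes the two functions left open in [1], through (29). The rim term reverses the helicity according to (32) and (33), and it carries the error that no helicity-conserving model can remove. Equation (34) gives the averaged polarization at large angles for every incident state.

The theorem concerns photons at normal incidence on a perfect conductor of zero thickness. It holds in mean square over directions and frequency, and hence along a set of wave numbers of density one. We have not excluded exceptional frequencies, and we give no rate of convergence in (8). Thick or absorbing diaphragms are not covered and may have different rim terms.
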